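\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\mO}{\mathcal{O}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ite}{\par\noindent$\bullet$~}

\title[A short proof of Bernardi's bijection]{Subgraphs, orientations and tours of spanning trees: a short proof of Bernardi's bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernardi defined a mapping $\Phi$ from the spanning subgraphs of an embedded graph to its orientations, and proved that it is a bijection by analysing an inverse algorithm. We give a short proof which uses no algorithm. Reading the tours of spanning trees backward shows that every subgraph is obtained from a tree by changing some active edges. Reading them forward shows that two different trees never produce the same orientation. Each argument uses a single fundamental cycle or cocycle attached to an extremal edge, and a count then gives the bijectivity of $\Phi$, together with the partition of the subgraphs into tree-intervals. We also recover the specializations of $\Phi$ which interpret the evaluations $T_G(i,j)$, $0\leq i,j\leq 2$, of the Tutte polynomial, including the bijection between forests and outdegree sequences.
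\end{abstract}

\maketitle

\section{INTRODUCTION}

In 1954, Tutte \cite{Tutte} expressed the polynomial now named after him as a sum over spanning trees. For a connected graph $G=(V,E)$ this polynomial is
\begin{equation}\label{eq:Tutte}
T_G(x,y)=\sum_{S\subseteq E}(x-1)^{c(S)-1}(y-1)^{c(S)+|S|-|V|},
\end{equation}
where $c(S)$ is the number of components of the graph $(V,S)$. Several of its evaluations count both a family of subgraphs and a family of orientations. Bernardi \cite{B} explained these coincidences by a single bijection $\Phi$ between subgraphs and orientations, which depends on an embedding of $G$. It sends connected subgraphs to root-connected orientations, sends forests to representatives of the outdegree sequences, and accounts for all the numbers $T_G(i,j)$ with $0\leq i,j\leq 2$.

The proof in \cite{B} has three stages. First, the subgraphs are partitioned into \emph{tree-intervals}, using an algorithm and the tree expansion of $T_G$ from \cite{B0}. Second, $\Phi$ is inverted by another algorithm. This one has six cases, two of which quantify over all directed cycles or cocycles, and its correctness rests on a study of \emph{tight} cycles and cocycles. Third, outdegree sequences are handled by following the effect of a cycle reversal on each of the six cases.

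In this paper we prove the same statements, for the same mapping, without these algorithms. The first stage is replaced by an extremal choice (Proposition~\ref{prop:cover}). The second stage and most of the third are replaced by one comparison of two trees (Proposition~\ref{prop:key}). Apart from three elementary facts on cycles and cocycles, everything is proved from the definitions. In particular, the tree expansion of $T_G$ is a consequence of the proof instead of an ingredient.

Parts of Bernardi's theorem have been revisited. The restriction of $\Phi$ to spanning trees was treated by Baker and Wang \cite{BW}, by K\'alm\'an and T\'othm\'er\'esz \cite{KT}, and by Ding \cite{D2}. Courtiel \cite{C} derived the partition into tree-intervals from a general theory of activities. Other bijections between subgraphs and orientations are due to Gioan and Las Vergnas \cite{GLV} and to Ding \cite{D1,D2}. The one in \cite{D2} extends the same mapping on trees, but differs from $\Phi$ on general subgraphs. Bernardi and Fang \cite{BF} recently obtained several of the enumerative consequences by an edge-by-edge argument which does not involve $\Phi$. For the bijectivity of $\Phi$ on all subgraphs, the only earlier proof we know is that of \cite{B}.

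We borrow several ideas. The definitions and the content of Lemmas \ref{lem:tour}, \ref{lem:sign} and \ref{lem:rank} are Bernardi's \cite{B0,B}, as is the use of orthogonality and of a final count. Lemma \ref{lem:matched} reformulates his description of reversed edges. Reading the tour backward in order to obtain the partition goes back to Courtiel \cite{C}. Comparing two trees at the first edge where their tours separate is a known device for the tree case; see \cite{KT} and the dissecting atlases of \cite{D2}. The new point is that this comparison still works after cycles and cocycles have been reversed, and even when the two orientations only share their outdegree sequence.

The paper is organized in the following way.
\ite Section \ref{sec:def} fixes the vocabulary.
\ite Section \ref{sec:tours} defines $\Phi$, states the main theorem and proves a rule of signs.
\ite Section \ref{sec:cover} shows that the tree-intervals cover the set of subgraphs.
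\ite Section \ref{sec:bij} compares two trees and completes the proof of the main theorem.
\ite Section \ref{sec:spec} derives the specializations.
\ite Section \ref{sec:conclusion} comments on the scope of the argument.

\section{DEFINITIONS}\label{sec:def}

\subsection{Graphs}
Throughout, $G=(V,E)$ is a finite connected graph with $n\geq 1$ edges, possibly with loops and multiple edges. A \emph{subgraph} is a subset of $E$, regarded as a graph on $V$. The symmetric difference of sets is denoted by $\sd$. A \emph{cycle} is the edge set of a simple closed path, and a \emph{cocycle} is a minimal non-empty cut.

Let $T$ be a spanning tree. The \emph{status} of an edge is \emph{internal} if it lies in $T$ and \emph{external} if not. For an edge $e$ we set
$$X_e=\{e\}\cup\{f\neq e:\ T\sd\{e,f\}\text{ is a spanning tree}\}.$$
This is the \emph{fundamental cocycle} of $e$ if $e$ is internal, and its \emph{fundamental cycle} if $e$ is external. Note that $f\in X_e$ if and only if $e\in X_f$, and that the edges of $X_e$ other than $e$ have the status opposite to that of $e$.

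\subsection{Orientations and outdegree sequences}
Each edge consists of two half-edges. An \emph{orientation} declares one of them to be the \emph{tail} and the other the \emph{head}. Its \emph{outdegree sequence} records the number of tails at each vertex. After fixing a reference orientation, we view orientations as vectors in $\{\pm1\}^E$.

A cycle is \emph{signed} by choosing a direction of travel, and a cocycle by choosing the side toward which it points. Either way we get a vector in $\{0,\pm1\}^E$, which we denote by the same letter as its support. A cycle or cocycle is \emph{$\mO$-directed} if one of its two signings agrees with the orientation $\mO$ on all its edges. We use three classical facts.

\smallskip
\noindent\textbf{(F1)} \emph{A signed cycle $C$ and a signed cocycle $D$ satisfy $\langle C,D\rangle=0$.} Indeed, a cycle crosses a cut equally often in both directions. Consequently, if $C$ and $D$ meet, no orientation agrees with both of them on all of $C\cap D$.

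\smallskip
\noindent\textbf{(F2)} \emph{In any orientation, each edge lies in a directed cycle or in a directed cocycle, and not in both} \cite{M}. We say accordingly that its \emph{type} is \emph{cyclic} or \emph{acyclic}. All the edges of a directed cycle or cocycle have the same type.

\smallskip
\noindent\textbf{(F3)} \emph{If $\mO$ and $\mO'$ have the same outdegree sequence, the set of edges on which they differ is a disjoint union of $\mO$-directed cycles.} Indeed, this set has as many tails as heads at each vertex. By (F1) it follows that $\langle \mO,D\rangle=\langle \mO',D\rangle$ for every signed cocycle $D$. Hence $\mO$ and $\mO'$ have the same directed cocycles, and each edge has the same type in both. They also have the same reachability relation, since reversing a directed cycle preserves it.

\smallskip
An orientation is \emph{acyclic} if it has no directed cycle, and \emph{strongly connected} if it has no directed cocycle.

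\subsection{Embeddings}
Let $H$ be the set of half-edges, and let $\alpha$ be the involution exchanging the two halves of each edge. An \emph{embedding} is a permutation $\sigma$ of $H$ whose cycles are the sets of half-edges incident to the vertices. We fix an arbitrary embedding, planar or not, and a \emph{root} $h_0\in H$, incident to a vertex $v_0$. Spanning trees are rooted at $v_0$. An orientation is \emph{root-connected} if every vertex can be reached from $v_0$ by a directed path.

\section{TOURS AND THE MAPPING $\Phi$}\label{sec:tours}

\subsection{The tour of a spanning tree}
Given a spanning tree $T$, put $t(h)=\sigma\alpha(h)$ if the half-edge $h$ belongs to an internal edge, and $t(h)=\sigma(h)$ otherwise. The \emph{tour} of $T$ is the sequence $h_0,h_1,\ldots,h_{2n-1}$ with $h_{i+1}=t(h_i)$. We write $e_i$ for the edge containing $h_i$. For an internal edge $g$, let $U_g$ be the vertex set of the component of $T\setminus\{g\}$ which avoids $v_0$.

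\begin{lemma}\label{lem:tour}
Let $T$ and $T'$ be spanning trees, and let primes refer to the tour of $T'$.
\begin{enumerate}
\item[(i)] The tour of $T$ lists each half-edge once, and $t(h_{2n-1})=h_0$. If $g=\{h_i,h_j\}$ is internal and $i<j$, the half-edges incident to $U_g$ are $h_{i+1},\ldots,h_j$.
\item[(ii)] If $T$ and $T'$ agree on $e_j$ for all $j<i$, then $h'_j=h_j$ for all $j\leq i$.
\item[(iii)] If $T$ and $T'$ agree on $e_j$ for all $j>i$, then $e'_j=e_j$ for all $j\geq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Grow $T$ from $v_0$ one leaf at a time. At the start, the orbit of $h_0$ under $t$ lists the half-edges around $v_0$. Attaching a new vertex $w$ by an edge $\{h,k\}$, with $k$ incident to $w$, inserts just after $h$ the block $\sigma(k),\ldots,k$ of the half-edges around $w$. A later insertion falls inside this block exactly when the new vertex is a descendant of $w$. This proves (i).

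Assertion (ii) follows by induction from the definition of $t$. For (iii), use descending induction from $h_{2n}=h_0$: the edge $e_j$ is the one containing $\sigma^{-1}(h_{j+1})$, and $h_j$ is then determined by the status of $e_j$.
\end{proof}

We order the edges by their first appearance in the tour of $T$, and denote this order by $<$. An edge $e$ is \emph{active} if it is the least edge of $X_e$. The orientation $\mO_T$ is defined as follows: the first half-edge of an edge is its tail if the edge is internal, and its head if the edge is external. By Lemma \ref{lem:tour}(i), an internal edge $g$ points toward $U_g$, that is, from father to son.

From now on $X_e$ is signed so that $X_e(e)=\mO_T(e)$. The other signs can be read off the order.

\begin{lemma}[Rule of signs]\label{lem:sign}
Let $f\in X_e$ with $f\neq e$. Then the half-edges of $e$ and $f$ alternate in the tour, and
$$X_e(f)=\mO_T(f)\quad\Longleftrightarrow\quad e<f.$$
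In particular, $X_e$ is $\mO_T$-directed if $e$ is active.
\end{lemma}

\begin{proof}
Write $\{e,f\}=\{g,x\}$ with $g$ internal and $x$ external. Exactly one half-edge of $x$ is incident to $U_g$, hence exactly one lies between the two half-edges of $g$. This is the alternation. That half-edge is the first one of $x$, namely its head, if and only if $g<x$. As $X_g$ points toward $U_g$, we get $X_g(x)=\mO_T(x)$ if and only if $g<x$.

Next, $X_g\cap X_x=\{g,x\}$, so (F1) gives $\mO_T(g)X_x(g)=-X_g(x)\mO_T(x)$. Thus $X_x(g)=\mO_T(g)$ if and only if $x<g$.
\end{proof}

\subsection{The main theorem}

\begin{Def}\label{def:Phi}
The \emph{tree-interval} of $T$ is the set of subgraphs $S$ such that every edge of $S\sd T$ is active. For such an $S$, we call $(T,S)$ a \emph{marked tree}. An edge is \emph{reversed} for $(T,S)$ if it lies in $X_a$ for at least one $a\in S\sd T$. The \emph{orientation of $(T,S)$}, denoted by $\mO_{T,S}$, is opposite to $\mO_T$ on the reversed edges and equal to $\mO_T$ on the others.
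\end{Def}

Equivalently, $e$ is reversed when $X_e$ meets $S\sd T$, which is the form of the definition used in \cite{B}.

\begin{thm}[Bernardi]\label{thm:main}
Every subgraph $S$ lies in the tree-interval of exactly one spanning tree $T$. The mapping $\Phi:S\mapsto\mO_{T,S}$ is a bijection from the subgraphs of $G$ to the orientations of $G$.
\end{thm}

\noindent\textbf{Example.} Let two edges $A=\{a,a'\}$ and $B=\{b,b'\}$ join $v_0$ to $v_1$, with $\sigma=(a,b)(a',b')$ and root $a$. The tours of $\{A\}$ and $\{B\}$ are $a,b',a',b$ and $a,b,a',b'$. In both cases $A$ is the only active edge, so the tree-intervals are $\{\emptyset,\{A\}\}$ and $\{\{B\},\{A,B\}\}$. The images under $\Phi$ of $\emptyset$, $\{A\}$, $\{B\}$, $\{A,B\}$ are the orientations in which the set of edges leaving $v_0$ is $\emptyset$, $\{A,B\}$, $\{B\}$, $\{A\}$ respectively.

\section{THE TREE-INTERVALS COVER THE SET OF SUBGRAPHS}\label{sec:cover}

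We begin with the existence of the tree in Theorem \ref{thm:main}. Its uniqueness will come from the final count.

\begin{prop}\label{prop:cover}
Every subgraph $S$ lies in some tree-interval.
\end{prop}

\begin{proof}
Choose a spanning tree $T$ minimizing
$$W(T)=\sum_{i\,:\ e_i\in S\sd T}2^i,$$
where the edges $e_i$ are those of the tour of $T$. Suppose that an edge $e\in S\sd T$ is not active, and take $f\in X_e$ with $f<e$. By Lemma \ref{lem:sign}, these two edges appear in the tour in the order $f,e,f,e$. Let $i$ be the position of the second appearance of $e$.

The spanning tree $T'=T\sd\{e,f\}$ agrees with $T$ on $e_j$ for all $j>i$, so $e'_j=e_j$ for all $j\geq i$ by Lemma \ref{lem:tour}(iii). Hence $W(T)$ and $W(T')$ have the same terms of index greater than $i$. The term $2^i$ occurs in $W(T)$ and not in $W(T')$, because $e\notin S\sd T'$. Therefore $W(T')<W(T)$, a contradiction.
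\end{proof}

\section{THE MAPPING $\Phi$ IS A BIJECTION}\label{sec:bij}

In this section we show that a marked tree is determined by its orientation. We first recover $S$ when $T$ is known, and then recover $T$.

Given a marked tree $(T,S)$ and its orientation, say that an edge is \emph{matched} if it is internal and acyclic, or external and cyclic. Since distinct edges $e$ and $f\in X_e$ have opposite statuses, we have:
\begin{equation}\label{eq:M}
\text{if $f\in X_e\setminus\{e\}$ has the same type as $e$, exactly one of $e,f$ is matched.}
\end{equation}

\begin{lemma}\label{lem:matched}
Let $(T,S)$ be a marked tree. For each $a\in S\sd T$, the set $X_a$ is $\mO_{T,S}$-directed. Moreover, $S\sd T$ is the set of edges which are both reversed and matched.
\end{lemma}

\begin{proof}
Let $a\in S\sd T$. The set $X_a$ is $\mO_T$-directed by Lemma \ref{lem:sign}, and all its edges are reversed, so it is $\mO_{T,S}$-directed. It is a cocycle if $a$ is internal and a cycle if $a$ is external, so $a$ is matched. The other edges of $X_a$ have the type of $a$, hence are not matched by \eqref{eq:M}. As every reversed edge lies in some such $X_a$, the lemma follows.
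\end{proof}

The next proposition is the heart of the paper. Theorem \ref{thm:main} only needs the case $\mO=\mO'$. The general case costs one more paragraph and will be used in Section \ref{sec:spec}.

\begin{prop}\label{prop:key}
Let $(T,S)$ and $(T',S')$ be marked trees with $T\neq T'$, whose orientations $\mO$ and $\mO'$ have the same outdegree sequence. Let $e$ be the first edge of $T\sd T'$ in the tour of $T$. Then $\mO$ and $\mO'$ differ on $e$ or on an edge preceding $e$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:tour}(ii), the two tours coincide up to and including the first half-edge of $e$. So the words \emph{before $e$} and \emph{after $e$} have the same meaning for both trees, and the statement is symmetric in $T$ and $T'$. The orientations $\mO_T$ and $\mO_{T'}$ agree before $e$ and are opposite on $e$.

Suppose, for a contradiction, that $\mO$ and $\mO'$ agree on $e$ and before $e$. By (F3), each edge has the same type in $\mO$ and $\mO'$. Hence $T\sd T'$ is the set of edges which are matched for exactly one of the two trees. By symmetry, we may assume that $e$ is matched for $T$ and not for $T'$.

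We write $X$ and $X'$ for the signed fundamental cycles and cocycles of $T$ and $T'$, and we put $Y=X'_e$. (It may help to think of the case where $e$ is acyclic. For the edges considered below, \emph{matched} then means \emph{internal}, and $Y$ is a cycle.)

\smallskip
\ite \emph{Step 1. There is an edge $g\in Y\cap(S\sd T)$, of the same type as $e$, with $\mO(g)=Y(g)$.}

If $e$ is reversed for $(T,S)$, take $g=e$. It lies in $S\sd T$ by Lemma \ref{lem:matched}, and $\mO(e)=-\mO_T(e)=\mO_{T'}(e)=Y(e)$.

Otherwise $\mO'(e)=\mO(e)=\mO_T(e)=-\mO_{T'}(e)$, so $e$ is reversed for $(T',S')$. Thus $e\in X'_g$, and equivalently $g\in Y$, for some $g\in S'\sd T'$. By Lemma \ref{lem:matched}, the edge $g$ has the type of $e$ and is reversed and matched for $(T',S')$. In particular $g\neq e$, and $g$ comes before $e$ because it is active for $T'$. But before $e$ the two marked trees have the same reversed edges and the same matched edges. So $g\in S\sd T$ by Lemma \ref{lem:matched}. Finally, the rule of signs gives $Y(g)=-\mO_{T'}(g)=\mO'(g)=\mO(g)$.

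\smallskip
\ite \emph{Step 2. There is an edge $f\in Y$ after $e$, of the same type as $e$, with $\mO(f)=-Y(f)$.}

The edges $g$ and $e$ have the same type, $g$ is matched for $T$, and $e$ is not matched for $T'$. So one of $X_g$ and $Y$ is a cycle and the other is a cocycle. They meet at $g$, and $X_g$ is $\mO$-directed. By (F1), some $f\in X_g\cap Y$ satisfies $\mO(f)=-Y(f)$. This edge has the type of $g$, and $f\neq g$ by Step 1.

By \eqref{eq:M} applied to $X_g$, the edge $f$ is not matched for $T$; in particular $f\neq e$. By \eqref{eq:M} applied to $Y$, it is matched for $T'$. Hence $f\in T\sd T'$, and $f$ comes after $e$.

\smallskip
\ite \emph{Step 3. Every edge $x\in Y$ after $e$, of the same type as $e$, satisfies $\mO'(x)=Y(x)$.}

The edge $x$ is matched for $T'$ by \eqref{eq:M}. It is not active for $T'$, since $X'_x$ contains the earlier edge $e$. By Lemma \ref{lem:matched} it is not reversed for $(T',S')$. So $\mO'(x)=\mO_{T'}(x)=Y(x)$ by the rule of signs.

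\smallskip
Steps 2 and 3 give $\mO(f)\neq\mO'(f)$. If $\mO=\mO'$, this is the desired contradiction.

In general, the edges on which $\mO$ and $\mO'$ differ are cyclic by (F3). So $f$ and $e$ are cyclic, and $Y$ is a cocycle because $e$ is not matched for $T'$. Every edge $x\in Y$ on which $\mO$ and $\mO'$ differ is cyclic and comes after $e$, so $\mO'(x)=Y(x)=-\mO(x)$ by Step 3. Since $f$ is such an edge, $\langle\mO',Y\rangle>\langle\mO,Y\rangle$. This contradicts (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Two marked trees with the same orientation have the same tree by Proposition \ref{prop:key}. They then have the same reversed edges and the same matched edges, hence the same subgraph by Lemma \ref{lem:matched}. Thus $(T,S)\mapsto\mO_{T,S}$ is injective, and there are at most $2^n$ marked trees.

By Proposition \ref{prop:cover}, the mapping $(T,S)\mapsto S$ is onto the set of subgraphs, so there are at least $2^n$ marked trees. Both mappings are therefore bijections.
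\end{proof}

\section{SPECIALIZATIONS OF THE BIJECTION}\label{sec:spec}

By Theorem \ref{thm:main}, each subgraph and each orientation comes from a unique marked tree $(T,S)$. We call $T$ its \emph{tree}, and use the tour of $T$ to order edges and half-edges. Following \cite{B}, a subgraph is \emph{internal} (resp.\ \emph{external}) if its tree has no external (resp.\ internal) active edge. An orientation is \emph{minimal} if it has no directed cycle whose first half-edge is a tail.

\subsection{The four classes of subgraphs}

\begin{prop}\label{prop:classes}
Let $S$ be a subgraph and let $\mO=\Phi(S)$.
\begin{enumerate}
\item[(i)] $S$ is connected if and only if $\mO$ is root-connected.
\item[(ii)] $S$ is a forest if and only if $\mO$ is minimal.
\item[(iii)] $S$ is internal if and only if $\mO$ is acyclic.
\item[(iv)] $S$ is external if and only if $\mO$ is strongly connected.
\end{enumerate}
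\end{prop}

We first locate the connected subgraphs and the forests within a tree-interval.

\begin{lemma}\label{lem:rank}
For any marked tree $(T,S)$,
$$c(S)-1=|T\setminus S|\qquad\text{and}\qquad c(S)+|S|-|V|=|S\setminus T|.$$
Thus $S$ is connected if and only if $T\subseteq S$, and $S$ is a forest if and only if $S\subseteq T$.
\end{lemma}

\begin{proof}
Let $a\in S\setminus T$. Any other edge $g\in X_a$ is internal, and is not active because $a\in X_g$ and $a<g$. So $g\in S\cap T$. It follows that $S$ has the same components as the forest $S\cap T$, which gives the first formula. The second follows from $|T|=|V|-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:classes}]
Let $T$ be the tree of $S$. By Lemma \ref{lem:matched}, all reversed edges are cyclic if $T\subseteq S$, and all are acyclic if $S\subseteq T$. We also note a consequence of (F1) and the rule of signs:
\begin{itemize}
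\item[$(*)$] if an $\mO_T$-directed cycle (resp.\ cocycle) meets a fundamental cocycle (resp.\ cycle) $X_g$, then one of their common edges is less than $g$.
\end{itemize}

\ite (i) If $a\in T\setminus S$, all the edges of $X_a$ leave $U_a$ in $\mO$, so $U_a$ cannot be reached from $v_0$. If $T\subseteq S$, each internal edge either points from father to son or is cyclic. In both cases the son can be reached from the father, so $\mO$ is root-connected.

\ite (ii) If $a\in S\setminus T$, then $X_a$ is a directed cycle with least edge $a$. As $a$ is external and reversed, its first half-edge is a tail, so $\mO$ is not minimal.

Now let $S\subseteq T$, and let $C$ be an $\mO$-directed cycle with least edge $g$. No edge of $C$ is reversed, so $C$ is $\mO_T$-directed. By $(*)$ the edge $g$ is not internal. Hence its first half-edge is a head, and $\mO$ is minimal.

\ite (iii) Let $a$ be an external active edge, so that $X_a$ is an $\mO_T$-directed cycle. If it has no reversed edge, it is $\mO$-directed. Otherwise it meets $X_b$ for some $b\in S\sd T$. Since $X_b$ is also $\mO_T$-directed, it is a cycle by (F2), and it is $\mO$-directed by Lemma~\ref{lem:matched}. In either case $\mO$ is not acyclic.

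Conversely, suppose that no external edge is active and that $C$ is an $\mO$-directed cycle. Then $S\subseteq T$, so $C$ is $\mO_T$-directed. Let $g$ be the least edge in the union of the sets $X_f$, where $f$ ranges over the external edges of $C$. If $g$ were external, it would be one of these edges $f$ and it would be active. So $g$ is internal, and $X_g$ meets $C$. By $(*)$, some edge of $X_g\cap C$ is less than $g$. It is an external edge of $C$, which contradicts the choice of $g$.

\ite (iv) Repeat the proof of (iii), exchanging \emph{cycle} with \emph{cocycle}, \emph{external} with \emph{internal}, and $S\subseteq T$ with $T\subseteq S$. It shows that $T$ has an internal active edge if and only if $\mO$ has a directed cocycle.
\end{proof}

\subsection{Outdegree sequences}

\begin{prop}\label{prop:minimal}
Each outdegree sequence belongs to exactly one minimal orientation.
\end{prop}

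\begin{proof}
To an orientation $\mO$ we attach a binary word $w(\mO)$ by following the tour of its tree and writing $1$ for each tail and $0$ for each head. Words are compared lexicographically.

Let $\mO\neq\mO'$ have the same outdegree sequence, and let $K$ be the set of edges on which they differ. Let $h$ be the first half-edge of $K$ in the tour of the tree of $\mO$. By Proposition \ref{prop:key}, the two trees agree on all the edges preceding the edge of $h$. By Lemma \ref{lem:tour}(ii), their tours coincide up to and including $h$. So the two words first differ at the position of $h$. In particular they are distinct, and $w(\mO')<w(\mO)$ if and only if $h$ is a tail in $\mO$.

If $\mO$ is not minimal, reversing a directed cycle whose first half-edge is a tail therefore gives an orientation with the same outdegree sequence and a smaller word. Conversely, if such an orientation $\mO'$ exists, then $h$ is a tail in $\mO$. By (F3) it is the first half-edge of an $\mO$-directed cycle contained in $K$, so $\mO$ is not minimal.

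Thus, among the orientations with a given outdegree sequence, the one with the least word is minimal and no other is.
\end{proof}

\subsection{Summary of the specializations}
By (F3), it makes sense to call an outdegree sequence root-connected or strongly connected when its orientations are.

\begin{thm}[Bernardi]\label{thm:table}
In each line of the following table, $\Phi$ induces a bijection from the first family to the second, and the third column gives their common cardinality. In the three middle lines, the bijection sends $S$ to the outdegree sequence of $\Phi(S)$, and $\Phi$ itself maps the family onto the minimal orientations having these sequences.
\begin{center}
\small
\begin{tabular}{|l|l|c|}
\hline
subgraphs & orientations & $T_G(2,2)$\\
connected subgraphs & root-connected orientations & $T_G(1,2)$\\
external subgraphs & strongly connected orientations & $T_G(0,2)$\\
\hline
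forests & outdegree sequences & $T_G(2,1)$\\
spanning trees & root-connected outdegree sequences & $T_G(1,1)$\\
external spanning trees & strongly connected outdegree sequences & $T_G(0,1)$\\
\hline
internal subgraphs & acyclic orientations & $T_G(2,0)$\\
internal spanning trees & root-connected acyclic orientations & $T_G(1,0)$\\
\hline
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
By Lemma \ref{lem:rank}, internal subgraphs are forests and external subgraphs are connected. The bijections then follow from Theorem \ref{thm:main} and Propositions \ref{prop:classes} and \ref{prop:minimal}.

For the cardinalities, let $\mI(T)$ and $\mE(T)$ be the numbers of internal and external active edges of $T$. By Lemma \ref{lem:rank}, the tree-interval of $T$ contributes $x^{\mI(T)}y^{\mE(T)}$ to the sum \eqref{eq:Tutte}. Since the tree-intervals form a partition, we obtain the expansion of \cite{B0}:
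$$T_G(x,y)=\sum_{T}x^{\mI(T)}y^{\mE(T)}.$$
A subgraph in the tree-interval of $T$ is given by independent choices of $T\setminus S$ and $S\setminus T$. There are $2^{\mI(T)}$, $1^{\mI(T)}$ or $0^{\mI(T)}$ choices for $T\setminus S$, according to whether $S$ is unconstrained, connected or external (with $0^0=1$). Likewise there are $2^{\mE(T)}$, $1^{\mE(T)}$ or $0^{\mE(T)}$ choices for $S\setminus T$, according to whether $S$ is unconstrained, a forest or internal. Summing over $T$ gives the third column.
\end{proof}

\section{CONCLUDING REMARKS}\label{sec:conclusion}

\subsection{The role of the embedding}
The proof of Theorem \ref{thm:main} uses the embedding only through the rule of signs and through the fact that a tour is determined step by step from either end. All of these are symmetric under the exchange of cycles and cocycles. This is why one argument covers both types of edges in Proposition \ref{prop:key}, although $G$ need not have a dual graph. The rule of signs is reminiscent of the conditions defining fully optimal spanning trees in \cite{GLV}. There the order of the edges is fixed, whereas here it changes with the tree.

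\subsection{Other results of Bernardi's paper}
We have not needed the inverse algorithm of \cite{B}, and we do not reprove its correctness. That paper also contains refined counts by root-components, and a separate bijection between spanning trees and recurrent sandpile configurations. These are not part of Theorems \ref{thm:main} and \ref{thm:table} and are not treated here.

\begin{thebibliography}{99}

\bibitem{BW} M. Baker and Y. Wang. The Bernardi process and torsor structures on spanning trees. \emph{Int. Math. Res. Not.}, 2018. arXiv:1406.5084.

\bibitem{B0} O. Bernardi. A characterization of the Tutte polynomial via combinatorial embeddings. \emph{Ann. Comb.}, 12:139--153, 2008.

\bibitem{B} O. Bernardi. Tutte polynomial, subgraphs, orientations and sandpile model: new connections via embeddings. \emph{Electron. J. Combin.}, 15(1):R109, 2008. arXiv:math/0612003.

\bibitem{BF} O. Bernardi and J. J. Fang. Subgraphs versus orientations: infinite families of equidistributions. arXiv:2605.16028, 2026.

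\bibitem{C} J. Courtiel. A general notion of activity for the Tutte polynomial. arXiv:1412.2081, 2014.

\bibitem{D1} C. Ding. Geometric bijections between spanning subgraphs and orientations of a graph. arXiv:2109.01930, 2021.

\bibitem{D2} C. Ding. A framework unifying some bijections for graphs and its connection to Lawrence polytopes. arXiv:2306.07376, 2023.

\bibitem{GLV} E. Gioan and M. Las Vergnas. The active bijection for graphs. \emph{Adv. in Appl. Math.}, 104:165--236, 2019.

\bibitem{KT} T. K\'alm\'an and L. T\'othm\'er\'esz. Hypergraph polynomials and the Bernardi process. \emph{Algebr. Comb.}, 3(5):1099--1139, 2020.

\bibitem{M} G. J. Minty. Monotone networks. \emph{Proc. Roy. Soc. London Ser. A}, 257:194--212, 1960.

\bibitem{Tutte} W. T. Tutte. A contribution to the theory of chromatic polynomials. \emph{Canad. J. Math.}, 6:80--91, 1954.

\end{thebibliography}

\end{document}
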